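# A distribution-free Bahadur–Kiefer theorem for geometric quantiles, and their limit theory in $L^p$, Sobolev and Schatten spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romon proved a weak Bahadur–Kiefer representation and a central limit theorem for empirical geometric quantiles in Hilbert space, under an inverse moment condition. We prove a non-asymptotic representation for every distribution on every separable closed subspace of $L^p$, $1<p\le2$, uniformly over all quantiles. Up to logarithms its remainder is $n^{-1+1/(2p)}$, which is $n^{-3/4}$ in Hilbert space, and this exponent is optimal. We also show that Romon's hypotheses imply a central limit theorem in $L^p$, $W^{k,p}$ and the Schatten class $S_p$ when $1<p\le2$. For $p>2$ they do not, and the exact worst-case rate is $n^{-1/(p(p-1))}$.

## 1. Setting and previous results

Throughout, $E$ is a separable real Banach space whose norm is Fréchet differentiable off the origin, with derivative $J(y)\in E^*$. We assume that $E$ is *$r$-convex* for some $r\ge2$: there is $c_E>0$ with
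$$1-\|(u+v)/2\|\ge c_E\|u-v\|^r\qquad(\|u\|=\|v\|=1).$$
Then $E$ is reflexive, $J$ is continuous, and $E^*$ is separable and has type $r/(r-1)$ [LT, §1.e].

For $1<p<\infty$, separable closed subspaces of real $L^p$ and of $S_p$ satisfy these assumptions with $r=\max(2,p)$ [BCL]. Here $S_p$ is taken over a separable Hilbert space and regarded as a real space. The Sobolev space $W^{k,p}(\Omega)$ is isometric to a closed subspace of an $L^p$ space.

For a finite Borel measure $\nu$ put $\phi_\nu(a)=\int(\|a-x\|-\|x\|)\,d\nu(x)$. An *$\ell$-quantile* of a probability measure $\nu$ is a minimizer of $\phi_\nu-\ell$, where $\ell\in E^*$.

Call $s:E\to E^*$ a *sign field at $a$* if $s(x)=J(a-x)$ for $x\ne a$ and $\|s(a)\|\le1$. Write $\nu s=\int s\,d\nu$. The derivative of $\phi_\nu$ at $a$ in the direction $h$ is $\int_{x\ne a}\langle J(a-x),h\rangle\,d\nu+\nu\{a\}\|h\|$. Hence
$$\partial\phi_\nu(a)=\{\nu s:\ s\text{ a sign field at }a\},$$
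and $a$ is an $\ell$-quantile exactly when $\nu s=\ell$ for some such $s$.

Let $X,X_1,X_2,\dots$ be i.i.d. with law $\mu$, and let $\mu_n$ be the empirical measure. Given an $\ell$-quantile $\alpha$ of $\mu$ and a sign field $s$ at $\alpha$ with $\mu s=\ell$, put
$$Y=\alpha-X,\qquad \bar\xi_n=\mu_ns-\ell .$$
If $r=2$, then $\sqrt n\,\bar\xi_n$ converges in law to a centred Gaussian element $G$ of $E^*$ [LeT, Theorem 10.5].

If $\mu$ is not concentrated on an affine line and $\|\ell\|<1$, the $\ell$-quantile exists and is unique [R, §2]. We denote it by $Q(\ell)$. We write $\hat\alpha_n$ for any $\epsilon_n$-minimizer of $\phi_{\mu_n}-\ell$. As in [R], probabilities of non-measurable exceptional events are outer probabilities.

**Romon's theorem** [R, §5]. *Let $E$ be a Hilbert space, $\mu$ not concentrated on a line, $\|\ell\|<1$, $\mathbb E\|Y\|^{-1}<\infty$ and $\epsilon_n=o_P(1/n)$. Put $H_y=\|y\|^{-1}(\mathrm{Id}-J(y)\otimes J(y))$. Then $H=\mathbb EH_Y$ is invertible and*
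$$\sqrt n(\hat\alpha_n-\alpha)=-H^{-1}\sqrt n\,\bar\xi_n+o_P(1)\Rightarrow H^{-1}G .$$
*If $\mathbb E\|Y\|^{-2}<\infty$ and $\epsilon_n=o_P(n^{-2})$, the remainder is $O_P(n^{-1/2})$.*

Romon asks for almost sure representations, for non-asymptotic results, and for the exact rate in $L^p$, $W^{k,p}$ and $S_p$ when $p\ne2$. The closest other results that I know are the following.

- On the real line, Kiefer [K] showed that the uniform remainder for the uniform law has order $n^{-3/4}\sqrt{\log n}$ in probability. Finite-dimensional representations are in [Ko, AM].
- Chakraborty and Chaudhuri [CC] treat a different, sieved estimator in Hilbert space.
- Schötz [S] obtains the rate $n^{-1/2}$ for medians in Hadamard spaces, including Hilbert spaces, without inverse moments.
- The preprint [U] proves dimension-invariant uniform consistency of the empirical spatial distribution function. Our preliminary bound (2) is of this kind, and I claim no novelty for it in Hilbert space.
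- Nakabayashi [N] linearizes the population gradient at a sample Fréchet mean, with remainder $o_P(n^{-1/2})$. He assumes finite dimension and a Hölder continuous gradient.

## 2. New results

Define
$$R_n=\sup\{\|(\mu_n-\mu)(\hat s-s)\|:\ s,\hat s\text{ sign fields with }\mu s=\mu_n\hat s\}.$$
This is the uniform Bahadur–Kiefer remainder. Indeed, let $\hat s$ be a sign field at an exact empirical $\ell$-quantile $\hat\alpha_n$, with $\mu_n\hat s=\ell$. Then $\hat\alpha_n$ is an exact $\ell_n$-quantile of $\mu$, where $\ell_n=\mu\hat s$, and
$$\|\ell_n-\ell+\bar\xi_n\|\le R_n. \tag{1}$$
If $\mu$ has no atoms, then $\ell_n=F(\hat\alpha_n)$, where $F(a)=\mathbb EJ(a-X)$ is the spatial distribution function.

**Theorem 1.** *Let $E$ be a separable closed subspace of $L^p$, $1<p\le2$. Put $\Lambda_n=1$ if $p<2$ and $\Lambda_n=\sqrt{\log n}$ if $p=2$. For every probability measure $\mu$ on $E$, every $n\ge3$ and every $t\in[1,n]$, with probability at least $1-2e^{-t}$,*
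$$R_n\le C_p\,\Lambda_n\Big(\frac tn\Big)^{\frac{p-1}{2p}}\sqrt{\frac{t+\log n}{n}},$$
*where $C_p$ depends only on $p$.*

*The exponent of $n$ is optimal. There are $c>0$ and laws on $(\mathbb R^2,\|\cdot\|_p)$, depending on $n$, with $\mathbb P(R_n\ge cn^{-1+1/(2p)})\ge1/2$ for all large $n$.*

Taking $t=2\log n$ gives $R_n=O\big(\Lambda_n(\log n/n)^{1-1/(2p)}\big)$ almost surely. By (1), $\sqrt n(\ell_n-\ell)\Rightarrow G$ with no assumption on $\mu$. In Hilbert space the bound is within a factor $\sqrt{\log n}$ of Kiefer's one-dimensional rate.

**Theorem 2.** *Let $E$ be 2-convex, $\mu$ not concentrated on a line, $\|\ell\|<1$ and $\epsilon_n=o_P(1/n)$.*

*(a) With no further assumption, $\hat\alpha_n=Q(\ell-\bar\xi_n)+o_P(n^{-1/2})$.*

*(b) If $Q$ has a Gâteaux derivative $A:E^*\to E$ at $\ell$, then*
$$\sqrt n(\hat\alpha_n-\alpha)=-A\sqrt n\,\bar\xi_n+o_P(1)\Rightarrow AG\quad\text{in }E.$$
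*This is the case for all $\ell$ outside a set that is null for every nondegenerate Gaussian measure on $E^*$.*

*(c) If $E$ is a closed subspace of $L^p$ or $S_p$, $1<p\le2$, then (b) applies whenever $\mathbb E\|Y\|^{-1}<\infty$.*

In (c), $Az$ is the minimizer of $q/2-z$ for an explicit quadratic form $q:E\to[0,\infty]$. In $L^p$,
$$q(h)=(p-1)\,\mathbb E\Big[\|Y\|^{1-p}\!\int|Y|^{p-2}h^2-\|Y\|^{-1}\langle J(Y),h\rangle^2\Big].$$
For $p=2$ we recover $A=H^{-1}$. For $p<2$ the form may be unbounded and the limit may be degenerate: $A$ is injective exactly when $\{q<\infty\}$ is dense. Allowing unbounded forms avoids the obstruction noted in [R], that a bounded coercive Hessian forces $E$ to be isomorphic to a Hilbert space.

**Theorem 3.** *Let $E$ be $r$-convex with $r>2$, and let $\epsilon_n=O(1/n)$ almost surely.*

*(a) If $\mu$ is not concentrated on a line and $\|\ell\|<1$, then $\|\hat\alpha_n-\alpha\|=o(n^{-1/(r(r-1))})$ almost surely.*

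*(b) Suppose that $E$ contains the sequence space $l_r$ isometrically, and let $\delta_n\to0$. There is a symmetric law on the unit sphere, not concentrated on a line, such that for $\ell=0$, almost surely,*
$$\|\hat\alpha_n-\alpha\|\ge\delta_n\,n^{-1/(r(r-1))}\quad\text{for all large }n.$$

Both parts apply with $r=p$ to infinite-dimensional $L^p$, $W^{k,p}(\Omega)$ and $S_p$ when $p>2$: use disjointly supported functions or diagonal operators. In (b) we have $\|Y\|=1$. So, for $1<p<\infty$, Romon's hypotheses imply a root-$n$ central limit theorem in these spaces **if and only if $p\le2$**.

The last theorem returns to Hilbert space. It gives Gaussian limits when the inverse moment is infinite, and an almost sure version of Romon's finer expansion.

**Theorem 4.** *Let $E$ be a Hilbert space, $\mu$ not concentrated on a line, $\|\ell\|<1$ and $\epsilon_n=0$. Put $I(t)=\mathbb E[\|Y\|^{-1};\|Y\|>t]$ and $H(t)=\mathbb E[H_Y;\|Y\|>t]$.*

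*(a) Suppose that, as $t\downarrow0$, $\mathbb P(\|Y\|\le t)=o(tI(t))$ and $H(t)/I(t)$ converges in norm to an invertible operator $H_0$. If $t_n\to0$ and $\sqrt n\,t_nI(t_n)\to1$, then $(\hat\alpha_n-\alpha)/t_n\Rightarrow H_0^{-1}G$.*

*(b) If $\mathbb E\|Y\|^{-2}<\infty$, then $\hat\alpha_n-\alpha=-H^{-1}\bar\xi_n+O(n^{-1}\log\log n)$ almost surely.*

The hypotheses of (a) hold when $\mathbb E\|Y\|^{-1}<\infty$, but they are strictly weaker. For example, take $\ell=0$ and $X=\rho U$. Here $\rho$ is uniform on $(0,1)$, and $U$ is an independent symmetric unit vector not concentrated on a line. Then $I(t)=\log(1/t)$ and
$$\tfrac12\sqrt n\,\log n\;\hat\alpha_n\Rightarrow(\mathrm{Id}-\mathbb E\,U\otimes U)^{-1}G .$$

## 3. Proof of Theorem 1

Constants $C$ in this section depend only on $p$.

### Step 1: reduction to one-dimensional projections

Let $\zeta$ be symmetric $p$-stable with $\mathbb E|\zeta|=1$. The classical stable embedding [ST, Chapter 3] gives a linear map $g$ from $E$ into $L^1$ of an auxiliary probability space, such that $g(u)$ has the law of $\|u\|\zeta$. The process $g$ is continuous in probability, so we may fix a jointly measurable version.

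Write $\mathbb E_g,\mathbb P_g$ for integration over the auxiliary space with the sample held fixed. Fix an integer $k\ge 2$ with $k/(k-1)<p$, so that $\zeta\in L^{k/(k-1)}$.

Differentiating $\|y+\lambda u\|=\mathbb E_g|g(y)+\lambda g(u)|$ at $\lambda=0$ gives
$$\langle J(y),u\rangle=\mathbb E_g[g(u)\operatorname{sgn}g(y)]\qquad(y\ne0).$$
Let $s$ be a sign field at $a$. By Hahn–Banach, $\langle s(a),u\rangle=\mathbb E_g[g(u)\beta]$ for some auxiliary variable $\beta$ with $|\beta|\le1$. For fixed $x\ne a$ we have $g(x)\ne g(a)$ almost surely. Hence, for every $x$,
$$\langle s(x),u\rangle=\mathbb E_g[g(u)\,\sigma_g(g(x))],\qquad \sigma_g(w)=\operatorname{sgn}(g(a)-w)+\beta1_{\{w=g(a)\}}.$$

Let $D_g$ be the supremum of $|(\mu_n-\mu)\{x:g(x)\in I\}|$ over half-lines $I$, and put $D=(\mathbb E_gD_g^k)^{1/k}$. The function $(1+\sigma_g)/2$ is a convex combination of two indicators of half-lines. By Fubini's theorem and Hölder's inequality, $\|(\mu_n-\mu)s\|\le CD$ for all sign fields $s$.

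For each fixed $g$, the Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb P(D_g>x)\le2e^{-2nx^2}$. So for $j\ge k$,
$$\mathbb ED^j\le\mathbb E_g\mathbb ED_g^j\le(C\sqrt{j/n})^j.$$
Markov's inequality with $j=\max(k,t)$ shows that, with probability at least $1-e^{-t}$,
$$\sup_s\|(\mu_n-\mu)s\|\le C\sqrt{t/n}. \tag{2}$$

Put $L=t+k\log n$. For each fixed $g$, with probability at least $1-e^{-L}$, all intervals $I$ satisfy
$$|(\mu_n-\mu)\{g\in I\}|\le C\Big(\sqrt{\mu\{g\in I\}L/n}+L/n\Big). \tag{3}$$
To see this, reduce to uniform variables by the quantile transform. Apply Bernstein's inequality to the $O(n^2)$ intervals with endpoints in $n^{-1}\mathbb Z\cap[0,1]$, and sandwich any other interval between two of these.

Let $\mathcal B$ be the set of $g$ for which (3) fails. It is jointly measurable in $g$ and the sample, since intervals with rational endpoints suffice. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-t}$,
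$$\mathbb P_g(\mathcal B)\le n^{-k}. \tag{4}$$
Fix a sample satisfying (2) and (4).

### Step 2: differences of sign fields

Let $s,\hat s$ be sign fields at $a,\hat a$. There are a unit vector $v$ and functions $\psi_g:\mathbb R\to[0,2]$, whose superlevel sets are intervals, such that
$$\langle\hat s(x)-s(x),u\rangle=\mathbb E_g[g(u)\operatorname{sgn}(g(v))\,\psi_g(g(x))]\quad\text{for all }x,u. \tag{5}$$
If $a\ne\hat a$, take $v=(\hat a-a)/\|\hat a-a\|$ and $\psi_g=|\hat\sigma_g-\sigma_g|$. If $a=\hat a$, use reflexivity to write $\hat s(a)-s(a)=\theta J(v)$ with $\theta\in[0,2]$, and take $\psi_g=\theta1_{\{g(a)\}}$.

Fix a unit vector $u$. Put $U=|g(u)|$, $V=|g(v)|$, $W=\mu(\psi_g\circ g)\in[0,2]$ and $\delta=\|\mu(\hat s-s)\|$. Testing (5) against $v$ and integrating in $x$ gives
$$\mathbb E_g[VW]\le\delta. \tag{6}$$

For $g\notin\mathcal B$, integrate (3) over the superlevel sets of $\psi_g$ and use Cauchy–Schwarz. This gives
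$$|(\mu_n-\mu)(\psi_g\circ g)|\le C\big(\sqrt{WL/n}+L/n\big).$$
By (4) and Hölder's inequality, $\mathbb E_g[U1_{\mathcal B}]\le C/n$. Therefore
$$|\langle(\mu_n-\mu)(\hat s-s),u\rangle|\le C\sqrt{L/n}\;\mathbb E_g[U\sqrt W]+CL/n. \tag{7}$$

### Step 3: using the smoothness of the norm

For $\lambda>0$, the identity $|a+b|+|a-b|=2\max(|a|,|b|)$ and Clarkson's inequality give
$$\mathbb E_g(\lambda U-V)_+=\tfrac12(\|v+\lambda u\|+\|v-\lambda u\|)-1\le(1+\lambda^p)^{1/p}-1\le\lambda^p .$$
Taking $\lambda=2/\tau$ yields $\mathbb E_g[U;U>\tau V]\le4\tau^{1-p}$.

Now let $0<\lambda\le1$. Pointwise,
$$U\sqrt W\le VW/\lambda+2U\min(1,\lambda U/V).$$
This follows from $W\le2$ when $\lambda U\ge V$, and from the arithmetic–geometric mean inequality otherwise. Also
$$\mathbb E_g[U\min(1,\lambda U/V)]=\lambda\int_0^{1/\lambda}\mathbb E_g[U;U>\tau V]\,d\tau.$$
Using (6) and $\mathbb E_gU=1$, we obtain
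$$\mathbb E_g[U\sqrt W]\le\frac\delta\lambda+2\lambda+8\lambda\int_1^{1/\lambda}\tau^{1-p}\,d\tau. \tag{8}$$

If $\mu s=\mu_n\hat s$, then $\delta=\|(\mu-\mu_n)\hat s\|\le C\sqrt{t/n}$ by (2). Choose $\lambda=(t/n)^{1/(2p)}/\Lambda_n$. The right side of (8) is then at most $C\Lambda_n(t/n)^{(p-1)/(2p)}$. Insert this in (7) and take the supremum over $u,s,\hat s$. The term $L/n$ is absorbed because $\sqrt{L/n}\le C(t/n)^{1/4}$. This proves the upper bound.

### Step 4: optimality

Put $\varepsilon=n^{-1/(2p)}$, and let $\mu$ be uniform on the four points $x_{\sigma\tau}=(\sigma,\tau\varepsilon)$, $\sigma,\tau=\pm1$. Define
$$z_{\sigma\tau}=\sqrt n(\mu_n-\mu)\{x_{\sigma\tau}\},\qquad Z_n=\sum_{\sigma,\tau}\sigma z_{\sigma\tau},\qquad T_{n,\sigma}=\sum_\tau\tau z_{\sigma\tau}.$$
These are orthogonal contrasts. So $(Z_n,T_{n,+},T_{n,-})$ converges in law to independent nondegenerate Gaussians $(Z,T_+,T_-)$.

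Let $\hat s$ be a sign field at $0$ and put $\ell=\mu_n\hat s$. Then $\|\ell\|<1$ with probability tending to one. Let $s$ be a sign field at $Q(\ell)$ with $\mu s=\ell$. In the coordinates $a=(x,\varepsilon b)$, a Taylor expansion shows that $\sqrt n(\phi_\mu-\ell)(a)$ equals, up to an additive constant,
$$\frac1{4p}\sum_\tau|b-\tau|^p\sum_\sigma|x-\sigma|^{1-p}+Z_nx+o_P(1),$$
locally uniformly on $(-1,1)^2$.

The limit function has a unique minimizer $(x(Z),0)$ in this square, and $x(Z)\ne0$ when $Z\ne0$. By convexity the minimizers converge to it in law, jointly with the contrasts. Hence the second coordinate of $\sqrt n\,\varepsilon^{1-p}(\mu_n-\mu)(\hat s-s)$ converges in law to
$$\sum_\sigma\big(|x(Z)-\sigma|^{1-p}-1\big)T_\sigma ,$$
which is almost surely nonzero. Since $\sqrt n\,\varepsilon^{1-p}=n^{1-1/(2p)}$, the claim follows. ∎

## 4. Uniform convexity of the objective

From now on $\mu$ is not concentrated on a line, $\|\ell\|<1$ and $\alpha=Q(\ell)$.

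The support of $\mu$ contains three non-collinear points $x_1,x_2,x_3$. Non-collinearity is an open condition, so for some $\rho>0$ no line meets all three balls $B(x_j,2\rho)$. Put $B_j=B(x_j,\rho)$ and $\theta=\frac12\min_j\mu(B_j)$. Call a finite measure $\nu$ *good* if $\nu(B_j)\ge\theta$ for $j=1,2,3$.

**Lemma 5.** *There is $\kappa\in(0,1-\|\ell\|)$ with the following properties. Let $\nu$ be good, $z\in E^*$ and $\Psi=\phi_\nu-z$. For $a,b$ in the closed unit ball around $\alpha$ and $w\in\partial\Psi(a)$,*
$$\Psi(b)\ge\Psi(a)+\langle w,b-a\rangle+\kappa\|b-a\|^r. \tag{9}$$
*If $w\in\partial\Psi(\alpha)$ and $\|w\|+\epsilon<\kappa$, then $\Psi$ has a unique minimizer, and every $\epsilon$-minimizer $\alpha+h$ satisfies*
$$\|h\|<1,\qquad\kappa\|h\|^r\le\|w\|\|h\|+\epsilon. \tag{10}$$

*Proof.* First take $a\ne b$ whose affine line has distance $d>0$ from $0$. Write $a=\sigma u$ and $b=\tau v$ with unit vectors $u,v$ and, say, $\sigma\le\tau$. Since $\|a+b\|\le\sigma\|u+v\|+\tau-\sigma$,
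$$\|a\|+\|b\|-\|a+b\|\ge2c_E\sigma\|u-v\|^r .$$
If $\sigma<\tau$, then $u-v$ is $(1/\sigma-1/\tau)$ times a point of the line. So in all cases $\tau-\sigma\le\sigma\tau\|u-v\|/d$. Since $d\le\tau$,
$$\|a-b\|\le\sigma\|u-v\|+\tau-\sigma\le2\sigma\tau\|u-v\|/d .$$
Combining these bounds,
$$\|a\|+\|b\|-\|a+b\|\ge 2^{1-r}c_E\,\frac{d^r\|a-b\|^r}{\sigma^{r-1}\tau^r}.$$

Now let $a\ne b$ lie in the unit ball around $\alpha$. Some $B_j$ is at distance at least $\rho$ from the line through them. Apply the last inequality to $a-x$ and $b-x$ for $x\in B_j$, where their norms are uniformly bounded. Use the triangle inequality for all other $x$. Integration gives
$$\Psi(a)+\Psi(b)-2\Psi\big(\tfrac{a+b}2\big)\ge\kappa\|a-b\|^r,$$
with $\kappa>0$ independent of $\nu$ and $z$. The subgradient inequality at $a$, applied to the midpoint, gives (9).

By (9) and convexity, $\Psi(\alpha+h)-\Psi(\alpha)\ge(\kappa-\|w\|)\|h\|>\epsilon$ whenever $\|h\|\ge1$. This and (9) give (10). A minimizer exists by reflexivity and is unique by (9). ∎

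Note that $\bar\xi_n\in\partial(\phi_{\mu_n}-\ell)(\alpha)$.

## 5. Proof of Theorem 2(a) and (b)

We apply the replace-one stability argument [BE], used for Fréchet medians in [S], to the objective with its linear part removed. Put
$$D_x(h)=\|\alpha+h-x\|-\|\alpha-x\|-\langle s(x),h\rangle\in[0,2\|h\|],\qquad\Phi_\nu=\int D_x\,d\nu(x).$$
Then $\hat\alpha_n-\alpha$ is an $\epsilon_n$-minimizer of $\Phi_{\mu_n}+\bar\xi_n$.

For good $\nu$ and $\|z\|<\kappa$, Lemma 5 gives a unique minimizer $h_\nu(z)$ of $\Phi_\nu-z$, with $h_\nu(0)=0$. If $h=h_\nu(z)$ and $h'=h_\nu(z')$, then (9) gives $\kappa\|h-h'\|^2\le\langle z'-z,h'-h\rangle$. So $h_\nu$ is $\kappa^{-1}$-Lipschitz. Since $h_\mu(z)=Q(\ell+z)-\alpha$, the map $Q$ is locally Lipschitz.

To handle a possible atom at $\alpha$, put $m=\mu\{\alpha\}$, $m_n=\mu_n\{\alpha\}$ and $\tilde\mu_n=\mu_n+(m-m_n)\delta_\alpha$. With $d_x=1_{\{x\ne\alpha\}}D_x$,
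$$\Phi_{\tilde\mu_n}=mD_\alpha+\frac1n\sum_id_{X_i},\qquad\mathbb E\Phi_{\tilde\mu_n}=\Phi_\mu .$$
Let $\mathcal A_n$ be the event that $\mu_n$ and $\tilde\mu_n$ are both good. By Hoeffding's inequality, $\mathbb P(\mathcal A_n^c)\le Ce^{-cn}$.

Define $h_n=h_{\tilde\mu_n}$ on $\mathcal A_n$, and $h_n=0$ otherwise. Each $h_n(z)$ is measurable: by (9), it is a limit of approximate minimizers chosen from a fixed countable dense set.

**Step 1: fixed $z$.** Let $\omega_\delta(x)\le2$ be the Lipschitz constant of $d_x$ on the ball of radius $\delta$. By continuity of $J$ and dominated convergence, $\mathbb E\omega_\delta(X)^2\to0$ as $\delta\to0$.

Fix $\|z\|<\kappa$ and put $\delta=\|z\|/\kappa$. Let $h=h_n(z)$, and let $h'$ be the same quantity with $X_1$ replaced by an independent copy $X_1'$. Both have norm at most $\delta$. When both samples satisfy $\mathcal A_n$, (9) and the two minimality properties give
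$$\kappa\|h-h'\|^2\le n^{-1}\big(\omega_\delta(X_1)+\omega_\delta(X_1')\big)\|h-h'\| .$$
The variable $h$ is symmetric in the sample, and $h'$ is a copy of $h$ independent of $X_1$. Hence
$$\mathbb E(\Phi_\mu-\Phi_{\tilde\mu_n})(h)=\mathbb E[d_{X_1}(h')-d_{X_1}(h)]\le\frac{2\,\mathbb E\omega_\delta(X)^2}{\kappa n}+Ce^{-cn}.$$
Minimality of $h$ on $\mathcal A_n$ gives
$$\mathbb E(\Phi_{\tilde\mu_n}-z)(h)\le(\Phi_\mu-z)(h_\mu(z))+Ce^{-cn}.$$
Adding the two bounds and using (9) for $\mu$,
$$\kappa\,\mathbb E\|h_n(z)-h_\mu(z)\|^2\le\frac{2\,\mathbb E\omega_\delta(X)^2}{\kappa n}+Ce^{-cn}.$$
The constants do not depend on $z$. Thus, for every fixed $z\in E^*$,
$$\Delta_n(z):=\sqrt n\,\big(h_n-h_\mu\big)(z/\sqrt n)\to0\quad\text{in probability}.$$

**Step 2: random $z$.** The maps $\Delta_n$ are $2/\kappa$-Lipschitz. Using finite nets, the convergence is therefore uniform on compact sets. The sequence $\sqrt n\,\bar\xi_n$ is tight, so
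$$\tilde h:=h_n(-\bar\xi_n)=Q(\ell-\bar\xi_n)-\alpha+o_P(n^{-1/2}).$$

**Step 3: comparison with the estimator.** Put $\hat h=\hat\alpha_n-\alpha$. By (10), both $\hat h$ and $\tilde h$ are $O_P(n^{-1/2})$. By (9), with probability tending to one,
$$\kappa\|\hat h-\tilde h\|^2\le\epsilon_n+|m_n-m|\big(D_\alpha(\hat h)+D_\alpha(\tilde h)\big).$$
If $m=0$, the last term vanishes almost surely. If $m>0$, comparison of each objective with its value at $0$ gives
$$m_nD_\alpha(\hat h)\le\|\bar\xi_n\|\|\hat h\|+\epsilon_n,\qquad mD_\alpha(\tilde h)\le\|\bar\xi_n\|\|\tilde h\|.$$
The last term is then $O_P(n^{-3/2})$. This proves (a).

For (b), the maps $z\mapsto\sqrt n\,h_\mu(z/\sqrt n)$ are uniformly Lipschitz and converge pointwise to $A$. They therefore converge uniformly on compact sets, and tightness gives the expansion.

Finally, a locally Lipschitz map from an open subset of a separable Banach space into a reflexive space is Gâteaux differentiable outside a Gaussian null set [BL, Theorem 6.42]. Apply this to $Q$. ∎

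## 6. Proof of Theorem 2(c)

We compute a second-order epi-derivative in the sense of Mosco convergence; see [Do] for the general notion. Below, a *quadratic form* is a nonnegative quadratic form on a linear subspace, extended by $+\infty$ outside it. We use the convention $\infty\cdot0=0$. For $y\ne0$ put
$$B_y(h)=\|y+h\|^p-\|y\|^p-p\|y\|^{p-1}\langle J(y),h\rangle .$$
This is convex and nonnegative in $h$.

**Lemma 6.** *Let $E$ be a closed subspace of $L^p$ or $S_p$, $1<p\le2$. For each $y\ne0$ there is a quadratic form $b_y$ such that:*

1. *$B_y(h)\le C_p\,b_y(h)$ for all $h$;*
2. *$\liminf_j2t_j^{-2}B_y(t_jh_j)\ge b_y(h)$ whenever $t_j\downarrow0$ and $h_j\to h$ weakly;*
3. *$2t^{-2}B_y(th)\to b_y(h)$ as $t\downarrow0$, for all $h$.*

*Proof.* These properties pass to closed subspaces. For $p=2$ take $b_y(h)=2\|h\|^2$. Assume $p<2$, and put $f(x)=|x|^p$ with $f''(0)=\infty$. Given 2, we need to prove 1 and 3 only when $b_y(h)<\infty$.

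**The space $L^p$.** Put $b_y(h)=\int f''(y)h^2$. Concavity of $x\mapsto x^{p/2}$ gives
$$f(a+b)-f(a)-f'(a)b\le\tfrac p2|a|^{p-2}b^2 .$$
This proves 1, and 3 follows by dominated convergence.

For 2, suppose first that $h1_{\{y=0\}}\ne0$. Then $t_j^{-2}B_y(t_jh_j)\ge t_j^{p-2}\|h_j1_{\{y=0\}}\|^p\to\infty$, by weak lower semicontinuity of the norm.

Otherwise consider the set $S=\{1/M\le|y|\le M,\ |h|\le M\}$, which has finite measure. Put
$$\beta_t(w)=2t^{-2}\big(f(y+tw)-f(y)-tf'(y)w\big)\ge0 .$$
By convexity, $\beta_t(h_j)\ge\beta_t(h)+\beta_t'(h)(h_j-h)$ pointwise. Uniformly on $S$, we have $\beta_t(h)\to f''(y)h^2$ and $\beta_t'(h)\to2f''(y)h$. By weak convergence, the lower limit in 2 is at least $\int_Sf''(y)h^2$. Let $M\to\infty$.

**The space $S_p$.** The real-linear isometry $T\mapsto2^{-1/p}\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ reduces the problem to self-adjoint operators. Choose an orthonormal eigenbasis of $y$, with eigenvalues $\lambda_i$. Put
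$$\gamma_{ik}=\int_0^1f''\big((1-u)\lambda_i+u\lambda_k\big)\,du,\qquad b_y(h)=\sum_{i,k}\gamma_{ik}|h_{ik}|^2 .$$
Then $\gamma_{ik}\ge p(p-1)\max(|\lambda_i|,|\lambda_k|)^{p-2}$, and $\gamma_{ik}=\infty$ exactly when $\lambda_i=\lambda_k=0$.

Let $h^N$ be the compression of $h$ to the first $N$ basis vectors. Then $h^N\to h$ in $S_p$, and $B_y(h^N)$ depends only on the matrices $y^N$ and $h^N$.

We use three standard facts [Bh]:

- Pinching does not increase Schatten norms.
- The function $\operatorname{tr}\chi(\cdot)$ is convex on Hermitian matrices when $\chi$ is convex.
- For $\chi\in C^2$, the function $\operatorname{tr}\chi(\cdot)$ is $C^2$. Its Hessian at a diagonal matrix is given by the formula for $b_y$ with $\chi$ in place of $f$ (the Daleckii–Krein formula).

*Proof of 1.* Suppose first that $y$ is an invertible matrix. For any matrix $T$, apply the tangent inequality for the concave function $M\mapsto\operatorname{tr}M^{p/2}$ at $y^2$ to the matrix $(y+T)(y+T)^*$. It gives
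$$B_y(T)\le\tfrac p2\operatorname{tr}(|y|^{p-2}TT^*)=\tfrac p2\sum_{i,k}|\lambda_i|^{p-2}|T_{ik}|^2 .$$
Write $h=T+T^*$, where $T_{ik}$ equals $h_{ik}$, $h_{ik}/2$ or $0$ according as $|\lambda_i|$ is greater than, equal to or less than $|\lambda_k|$. Since $B_y$ is convex and invariant under adjoints,
$$B_y(h)\le B_y(2T)\le2p\sum_{i,k}\max(|\lambda_i|,|\lambda_k|)^{p-2}|h_{ik}|^2 .$$
For a singular matrix $y$, replace the zero eigenvalues by $\eta$ and let $\eta\downarrow0$. In infinite dimension, apply the bound to $h^N$ and let $N\to\infty$.

*Proof of 2.* Pinch $y+h$ with respect to the first $N$ basis vectors and their complement. This gives $B_y(h)\ge B_y(h^N)$ for every $h$.

Choose $f_M\in C^2$ with $f_M''=\min(f'',M)$. Since $f-f_M$ is convex, $B_y(h^N)$ dominates the corresponding first-order Taylor remainder of $\operatorname{tr}f_M$. Also $h_j^N\to h^N$ in norm. So the lower limit in 2 is at least $\sum_{i,k\le N}\gamma^M_{ik}|h_{ik}|^2$, where $\gamma^M$ is defined from $f_M$. Let $M,N\to\infty$ and use monotone convergence.

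*Proof of 3.* First consider matrices. Let $P$ be the projection onto $\ker y$. Since $b_y(h)<\infty$, we have $PhP=0$.

Let $v$ be a unit eigenvector of $y+th$ whose eigenvalue $\lambda$ tends to $0$ with $t$. Projecting the eigenvalue equation onto $(\ker y)^\perp$ gives $\|v-Pv\|=O(t)$. Projecting it onto $\ker y$ then gives $\lambda Pv=tPh(v-Pv)=O(t^2)$. These eigenvalues therefore contribute $O(t^{2p})=o(t^2)$ to $\operatorname{tr}f(y+th)$.

We may thus replace $f$ by a $C^2$ function that vanishes near $0$ and equals $f$ near the nonzero eigenvalues of $y$. The finite $\gamma_{ik}$ are divided differences of $f'$, so they are unchanged. The Hessian formula gives 3 for matrices.

In general, convexity, the matrix case and 1 give, for $0<\eta<1$,
$$\limsup_{t\downarrow0}2t^{-2}B_y(th)\le\frac{b_y(h^N)}{1-\eta}+\frac{2C_p\,b_y(h-h^N)}{\eta}.$$
Let $N\to\infty$ and then $\eta\to0$. Together with 2, this proves 3. ∎

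**From the $p$-th power to the norm.** Put $N_y(h)=\|y+h\|-\|y\|-\langle J(y),h\rangle$. If $\|y\|=1$ and $\sigma=\|y+h\|-1$, then
$$B_y(h)=pN_y(h)+\big[(1+\sigma)^p-1-p\sigma\big].$$
The bracket is nonnegative. Along $t_jh_j$ with $h_j\to h$ weakly, Fréchet differentiability gives $\sigma/t_j\to\langle J(y),h\rangle$. By homogeneity, properties 2 and 3 therefore hold for $N_y$, with the quadratic form
$$q_y(h)=\frac{b_y(h)}{p\|y\|^{p-1}}-(p-1)\frac{\langle J(y),h\rangle^2}{\|y\|}.$$
Property 1 gives
$$N_y(h)\le C_p\big(q_y(h)+\|h\|^2/\|y\|\big). \tag{11}$$

Assume $\mathbb E\|Y\|^{-1}<\infty$. Then $\Phi_\mu=\mathbb EN_Y$. Put $q=\mathbb Eq_Y$; the integrand is measurable by property 3. Fatou's lemma gives property 2 for the pair $(\Phi_\mu,q)$. Dominated convergence, justified by (11) when $q(h)<\infty$, gives property 3. By (9), $q(h)\ge2\kappa\|h\|^2$.

**Differentiability of $Q$.** Fix $z\in E^*$. For small $t>0$, the vector $u_t=(Q(\ell+tz)-\alpha)/t$ has norm at most $\|z\|/\kappa$ and minimizes
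$$K_t(u)=t^{-2}\Phi_\mu(tu)-\langle z,u\rangle .$$
Put $K=q/2-z$. Every sequence $t_j\downarrow0$ has a subsequence along which $u_{t_j}$ converges weakly to some $u$. For every $v$,
$$K(u)\le\liminf_jK_{t_j}(u_{t_j})\le\lim_jK_{t_j}(v)=K(v).$$
So $u$ minimizes $K$.

This minimizer is unique. It is characterized in $\{q<\infty\}$ by the equations $q(u,v)=\langle z,v\rangle$ for all $v$ with $q(v)<\infty$, where $q(\cdot,\cdot)$ is the associated bilinear form. Hence $u=Az$ with $A$ linear and bounded. Finally, (9) gives
$$\limsup_j\kappa\|u-u_{t_j}\|^2\le\limsup_j\big(K_{t_j}(u)-K_{t_j}(u_{t_j})\big)\le0 .$$
Thus $u_t\to Az$ in norm, and $A$ is the Gâteaux derivative of $Q$ at $\ell$. ∎

## 7. Proof of Theorem 3

**(a)** Since $E^*$ has type $r/(r-1)$, the mean of $n$ independent copies of a centred element $\zeta$ has expected norm at most $Cn^{-1/r}(\mathbb E\|\zeta\|^2)^{1/2}$.

Approximate $s(X)-\ell$ in $L^2$ by centred simple functions, whose empirical means have expected norm $O(n^{-1/2})$. Since $r>2$, this gives $\mathbb E\|\bar\xi_n\|=o(n^{-1/r})$.

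By McDiarmid's inequality and the Borel–Cantelli lemma, $\|\bar\xi_n\|\le\mathbb E\|\bar\xi_n\|+O(\sqrt{\log n/n})$ almost surely. Hence
$$\|\bar\xi_n\|=o(n^{-1/r})\quad\text{almost surely}. \tag{12}$$
Almost surely $\mu_n$ is eventually good, and then (10) gives
$$\|\hat\alpha_n-\alpha\|\le(2\|\bar\xi_n\|/\kappa)^{1/(r-1)}+(2\epsilon_n/\kappa)^{1/r}=o(n^{-1/(r(r-1))}).$$

**(b)** Put $\eta_n=\max(\delta_n,1/\log n)$. Choose $n_1<n_2<\cdots$ so that $\eta_n\le2^{-k-2}$ for $n\ge n_k$. Define a probability vector $(\pi_j)$ by splitting the mass $2^{-k}$ into $n_{k+1}$ equal parts, for each $k\ge1$. For $n_k\le n<n_{k+1}$, the $k$-th block alone gives
$$\sum_j\pi_j(1-\pi_j)^{n-1}\ge2^{-k-1}\ge2\eta_n .$$

Let $(e_j)$ be the unit basis of $l_r\subset E$, and let $X=\pm e_j$ with probability $\pi_j/2$ each. By symmetry and uniqueness, $\alpha=0$.

Call an observation a *singleton* if its index $j$ occurs exactly once in the sample, and let $K_n$ be the number of singletons. Then $\mathbb EK_n\ge2n\eta_n$ for large $n$. Changing one observation changes $K_n$ by at most 2. By McDiarmid's inequality, $K_n\ge n\eta_n$ eventually, almost surely.

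Let $h$ be $c_n$ times the sum of the singletons, where $c_n=(2n)^{-1/(r-1)}$. Then $\|h-X_i\|^r\le1-c_n+K_nc_n^r$ for a singleton, and $\|h-X_i\|^r=1+K_nc_n^r$ otherwise. Using $x-1\le(x^r-1)/r$,
$$\phi_{\mu_n}(h)\le\frac{K_n}r\Big(c_n^r-\frac{c_n}n\Big)=-\frac{K_nc_n}{2rn}\le-\frac{\eta_nc_n}{2r}.$$
On the other hand, $\phi_{\mu_n}(\hat\alpha_n)\ge-\|\bar\xi_n\|\|\hat\alpha_n\|$ by the subgradient inequality. Since $\epsilon_n=o(\eta_nc_n)$, we eventually have
$$\|\bar\xi_n\|\|\hat\alpha_n\|\ge\frac{\eta_nc_n}{4r}.$$
By (12), $\|\hat\alpha_n\|\ge\eta_n\,n^{1/r-1/(r-1)}$ for all large $n$. ∎

## 8. Proof of Theorem 4

For $y\ne0$ and any subgradient $w$ of the norm at $y+h$,
$$\|w-J(y)-H_yh\|\le C\|h\|^2/\|y\|^2. \tag{13}$$
This is Taylor's formula if $\|h\|\le\|y\|/2$. Otherwise the left side is at most $2+\|h\|/\|y\|$. A sharper inequality for $y+h\ne0$ appears in [R].

Put $h=\hat\alpha_n-\alpha$ and $\tau=\|h\|$. By (10), $\tau\le\|\bar\xi_n\|/\kappa$ eventually, almost surely. Let $\hat s$ be a sign field at $\hat\alpha_n$ with $\mu_n\hat s=\ell$.

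**(a)** Put $\pi(t)=\mathbb P(\|Y\|\le t)$. Since $tI(t)\le1$, the hypothesis forces $\mathbb P(Y=0)=0$. The function $I$ is monotone, and $I(t/2)-I(t)\le2\pi(t)/t=o(I(t))$. So $I$ is slowly varying at $0$. Since $I(x)\le I(t)$ for $x\ge t$, we also have
$$\mathbb E[\|Y\|^{-2};\|Y\|>t]\le2\int_t^\infty\pi(x)x^{-3}\,dx=o(I(t)/t).$$

Integrate (13) over $\{\|Y\|>\tau\}$, and use $\|\hat s-s\|\le2$ on the complement. This gives
$$\ell_n-\ell=\mu(\hat s-s)=H(\tau)h+o(\tau I(\tau))=I(\tau)\big(H_0h+o(\tau)\big),$$
with all terms read as zero if $h=0$. By (1) and Theorem 1, $\sqrt n\,I(\tau)h\Rightarrow H_0^{-1}G$.

This limit is almost surely nonzero, because $J(Y)$ is not constant. So $\tau I(\tau)/(t_nI(t_n))$ is bounded away from $0$ and $\infty$ in probability. By Potter's bounds [BGT, Theorem 1.5.6], the same holds for $\tau/t_n$. Slow variation then gives $I(\tau)/I(t_n)\to1$ in probability, and (a) follows.

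**(b)** Put $Y_i=\alpha-X_i$ and $\hat H_n=n^{-1}\sum_iH_{Y_i}$. Averaging (13) over the sample gives
$$\|\bar\xi_n+\hat H_nh\|\le C\tau^2\,n^{-1}\sum_i\|Y_i\|^{-2}=O(\tau^2)\quad\text{almost surely}.$$
Centred, square-integrable i.i.d. averages in a Hilbert space are almost surely $O(\sqrt{\log\log n/n})$ [LeT, Chapter 8]. Apply this to $J(Y)$, to $\|Y\|^{-1}$, and to the Hilbert–Schmidt operator $\|Y\|^{-1}J(Y)\otimes J(Y)$, each centred at its mean.

It follows that $\tau$ and $\|\hat H_n-H\|$ are both $O(\sqrt{\log\log n/n})$ almost surely. Hence $\bar\xi_n+Hh=O(n^{-1}\log\log n)$. ∎

## 9. What remains open

I have not determined the optimal logarithmic factor in Theorem 1, or whether its uniform bound extends to $S_p$ for $p<2$. Theorem 3 gives the worst-case rate for $p>2$. It does not characterize the laws for which the rate $n^{-1/2}$ holds.
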